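\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{times}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em}
\setlist{nosep,topsep=0.2em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\odd}{odd}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Beating the factor 2 for TSP with delivery and backhauls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
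We give a randomized polynomial-time $(9/5+\eps)$-approximation algorithm for
the metric traveling salesperson problem with delivery and backhauls. In this
problem, one vehicle brings goods from a depot to customers and collects other
goods from them on the same trip, and its load must never exceed its capacity.
The best guarantee known before was the factor $2$ obtained by Anily and
Mosheiov in 1994. Our result also improves the factor $2$ of Chalasani and
Motwani for the delivery TSP with infinite capacity. The main tool is a
decomposition of an arbitrary metric into clusters of negligible total diameter
whose representatives have bounded doubling dimension. It confines the loss of
the Christofides--Serdyukov algorithm to parts of the tour that make almost no
progress away from the depot.
\end{abstract}

\section{Introduction}

In the metric traveling salesperson problem (TSP), customers may be served in
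any order. A vehicle that both delivers and collects goods has less freedom: it
can accept a pickup only if earlier deliveries have made room for it. A standard
example is a truck that distributes full bottles and takes back empty ones. The
basic single-vehicle model for this situation is the following.

\begin{mdframed}
\textbf{TSP with Delivery and Backhauls (TSPDB):}
The input consists of a finite set $V$ with symmetric distances $c\ge 0$
satisfying the triangle inequality, a depot $r\in V$, a delivery $d_v\geq 0$ and
a pickup $p_v\geq 0$ for each $v\in V\setminus\{r\}$, and a capacity
$Q\geq\max\{\sum_v d_v,\sum_v p_v\}$. Find a shortest Hamiltonian cycle
$r,u_1,\dots,u_{|V|-1},r$ such that
\[
\sum_{i\le j}p_{u_i}+\sum_{i>j}d_{u_i}\le Q\qquad\text{for all }j.
\]
\end{mdframed}

All numbers are rational and encoded in binary. It is convenient to keep track
of the free space in the vehicle. Define \emph{charges}
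$q_r\coloneqq Q-\sum_v d_v$ and $q_v\coloneqq d_v-p_v$ for $v\neq r$. Then
\begin{equation}\label{eq:charges}
q_r\geq 0\qquad\text{and}\qquad q(V)\coloneqq\sum_{v\in V}q_v\geq 0 .
\end{equation}
A \emph{tour} is an ordering of $V$ that starts with $r$, and its length is that
of the corresponding Hamiltonian cycle. A tour respects the capacity if and only
if each of its prefixes has nonnegative total charge. We call such tours
\emph{feasible}. From now on we only use this formulation, with arbitrary
charges satisfying~\eqref{eq:charges}.

The same formulation captures a second classical problem. In the
\emph{$\infty$-delivery TSP} of Chalasani and Motwani~\cite{CM99}, a vehicle of
unlimited capacity leaves the depot empty, moves identical items from supply
points to equally many demand points, and returns. This is the special case with
charge $1$ at supply points, $-1$ at demand points, and $0$ at the depot.

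With all charges zero, TSPDB is metric TSP. For the latter, the algorithm of
Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} has ratio $3/2$, and
Karlin, Klein, and Oveis Gharan~\cite{KKO21} achieved a slightly smaller one.
Mosheiov~\cite{Mos94} observed that every cycle through the customers becomes
feasible if the depot is inserted at the right place. This turns an
$\alpha$-approximation for TSP into an $(\alpha+1)$-approximation for TSPDB.
Anily and Mosheiov~\cite{AM94} showed that a doubled spanning tree can always be
traversed in a feasible order, which gives the ratio $2$. Chalasani and
Motwani~\cite{CM99} obtained the same ratio for the $\infty$-delivery TSP. To
the best of our knowledge, no constant below $2$ was known for either problem.
The difficulty is that replacing the second copy of the tree by a parity
correction takes away the freedom to reorder subtrees, on which feasibility
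depends.

\subsection{Our results and contributions}

We show that tree doubling is not the best possible.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a randomized polynomial-time algorithm for
TSPDB that always returns a feasible tour and, with probability at least $1/2$,
returns one of length at most $9/5+\eps$ times the optimum.
\end{theorem}

The capacity is respected exactly, and the charges need not be polynomially
bounded. Independent repetitions make the failure probability exponentially
small. Specializing the charges gives the following.

\begin{corollary}
For every fixed $\eps>0$, the metric $\infty$-delivery TSP has a randomized
polynomial-time $(9/5+\eps)$-approximation algorithm.
\end{corollary}

We compute two tours and keep the shorter one. The analysis looks at the balls
around the depot whose boundary an optimal tour crosses only twice. These balls
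cut the instance into \emph{blocks}. Let $\mu$ be the length that the optimal
tour spends inside blocks, and let $\OPT$ be its total length.

If $\mu$ is small, we use dynamic programming over the blocks. The optimal tour
passes through each block at most twice, once on its way out and once on its way
back. We cannot hope to find out how it divides the block between these passes.
However, we can compute a short list of divisions, one of which costs about
three times as much and is at least as good for feasibility. This gives a tour
of length roughly $\OPT+2\mu$.

If $\mu$ is large, no customer is very far from the depot, and Mosheiov's
insertion becomes cheaper. This gain is too small to offset a factor $3/2$ on
the entire cycle. Our main technical step is therefore a decomposition lemma for
arbitrary metrics (Lemma~\ref{lem:decomposition}). It yields clusters of
negligible total diameter, such that a tour through one representative per
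cluster can be computed almost optimally. The factor $3/2$ is then lost only
inside clusters. Edges inside clusters contribute almost nothing to the distance
from the depot, so this loss is matched by a further saving on the insertion.
The result is a tour of length roughly $2\OPT-\mu/2$.

Theorem~\ref{thm:main} does not reach the ratio known for TSP, and we leave open
whether $3/2$ is attainable. The exponent of the running time grows quickly as
$\eps$ decreases. Randomness is used only in calls to an approximation scheme
for TSP in doubling metrics.

\subsection{Further related work}

Heuristics for TSPDB were studied by Gendreau, Laporte, and Vigo~\cite{GLV99}.
A different problem arises if all deliveries have to precede all pickups; it
admits a $3/2$-approximation~\cite{GLH97}. In the $k$-delivery TSP, the load of
the vehicle is bounded from above by $k$ in addition to being nonnegative.
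Chalasani and Motwani~\cite{CM99} gave a constant-factor approximation for that
problem. The factor was reduced to $5$ by Charikar, Khuller, and
Raghavachari~\cite{CKR01}, and recently to $3.25$ by He and Zhang~\cite{HZ26}.

Several of our ingredients come from other routing problems. Blum et
al.~\cite{BCK07} used dynamic programming over distance cuts that an optimal
solution crosses rarely in order to approximate orienteering. Related dynamic
programs underlie the algorithms for Path TSP in~\cite{TV19,Zen19,TVZ22}.
Bartal, Gottlieb, and Krauthgamer~\cite{BGK16} gave the approximation scheme for
doubling metrics that we call as a subroutine. The idea of treating dense
regions separately also appears in their work, for inputs that are already
doubling. We form our clusters by moat growing in the style of Goemans and
Williamson~\cite{GW95}. Letting a region grow at a speed proportional to its
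size, and averaging over a logarithmic range of scales, follows the ball
construction that Jerrard~\cite{Jer99} and Sandier~\cite{San98} developed for
Ginzburg--Landau energies.

\subsection{Organization of the paper}

Section~\ref{sec:approach} presents both algorithms and derives
Theorem~\ref{thm:main} from three lemmas whose proofs are deferred. The
decomposition lemma is proved in Section~\ref{sec:clusters}.
Section~\ref{sec:block} shows how to reroute a single block, and
Section~\ref{sec:dp} contains the dynamic program that combines the blocks.

\section{Our approach}\label{sec:approach}

Fix a rational $\eps\in(0,1]$. Let $n\coloneqq|V|$, let
$h(v)\coloneqq c(r,v)$ for $v\in V$, and let $R\coloneqq\max_v h(v)$. We assume
$n\geq 3$ and $R>0$, as the other cases are trivial. We regard $V$ as the vertex
set of a complete graph. For $X\subseteq V$, let $\delta(X)$ be the set of edges
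with exactly one end in $X$, and let $\diam(X)$ be the largest distance in $X$.

For a sequence $S=(s_1,\dots,s_m)$ of vertices, we write
$q(S)\coloneqq\sum_i q_{s_i}$ and $c(S)\coloneqq\sum_{i<m}c(s_i,s_{i+1})$.
Sequences may be empty, and juxtaposition denotes concatenation. Thus a tour $S$
has length $c(Sr)$. Deleting entries of a sequence, or \emph{shortcutting}, does
not increase its length.

\begin{definition}
A sequence $S$ is \emph{safe} if each of its prefixes has charge at least
$\min\{0,q(S)\}$.
\end{definition}

If the accumulated charge of a tour is nonnegative immediately before and
immediately after a safe segment, then it is nonnegative throughout the segment.

\subsection{Review of the two classical algorithms}

We need both classical constructions and include their short proofs. The first
is the tree traversal of Anily and Mosheiov~\cite{AM94}.

\begin{lemma}\label{lem:tree}
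Given a tree $T$ and a vertex $a$ of $T$, one can compute in polynomial time a
safe ordering $S$ of the vertices of $T$ with $c(aSa)\le 2c(T)$.
\end{lemma}

\begin{proof}
Root $T$ at $a$. For each child $u$ of $a$, recursively compute a safe ordering
$S_u$ of the subtree $T_u$ below $u$ with $c(uS_uu)\le 2c(T_u)$. Then
$c(aS_ua)\le 2c(a,u)+2c(T_u)$. Let $S$ be a concatenation of the sequences $S_u$
and the one-element sequence $(a)$ in which those of nonnegative charge come
first. The length bound follows by shortcutting. A prefix of $S$ that ends in a
piece of nonnegative charge has nonnegative charge. A prefix that ends in a
piece of negative charge has at least the charge accumulated by the end of that
piece, which is at least $q(S)$.
\end{proof}

The second construction is due to Mosheiov~\cite{Mos94}.

\begin{lemma}\label{lem:rotation}
Given a Hamiltonian cycle $H$ on $V$, one can compute in polynomial time a
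feasible tour of length at most $c(H)+2R$.
\end{lemma}

\begin{proof}
Shortcut $r$ to obtain a cycle $u_1,\dots,u_m,u_1$ on $V\setminus\{r\}$. Let
$\sigma_i\coloneqq q_{u_1}+\dots+q_{u_i}$, choose $j\in\{0,\dots,m\}$ minimizing
$\sigma_j$, and let $S\coloneqq(u_{j+1},\dots,u_m,u_1,\dots,u_j)$. The prefix of
$S$ ending at $u_i$ has charge $\sigma_i-\sigma_j\geq0$ if $i>j$, and charge
$\sigma_m-\sigma_j+\sigma_i\geq\sigma_m$ otherwise. So $S$ is safe, and $rS$ is
feasible by~\eqref{eq:charges}. Its length is at most $c(S)+2R\le c(H)+2R$.
\end{proof}

\subsection{The blocks of an optimal tour}

Number the vertices $r=v_1,v_2,\dots,v_n$ in order of nondecreasing $h$, and let
$L_i\coloneqq\{v_1,\dots,v_i\}$. For the analysis, fix a shortest feasible tour
$\Gamma$. Let $E^*$ be the edge set of its Hamiltonian cycle, so that
$\OPT=c(E^*)$.

Call an index $i$ \emph{thin} if $|E^*\cap\delta(L_i)|\le2$. The indices $1$ and
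$n$ are thin. Let $1=i_0<i_1<\dots<i_m=n$ be all thin indices. The \emph{blocks}
are the sets $X_j\coloneqq L_{i_j}\setminus L_{i_{j-1}}$ for $j=1,\dots,m$. For
every thin $i<n$, the vertices of $V\setminus L_i$ are consecutive in $\Gamma$,
and these segments are nested. Hence
\begin{equation}\label{eq:lanes}
\Gamma=r\,P_1P_2\cdots P_m\,P'_m\cdots P'_2P'_1 ,
\end{equation}
where the possibly empty sequences $P_j$ and $P'_j$ together contain each vertex
of $X_j$ exactly once. (We take $P'_m$ to be empty.) An edge of $E^*$ is
\emph{inner} if it joins consecutive vertices of some $P_j$ or of some $P'_j$.
The total length of the inner edges is
\[
\mu\coloneqq\sum_{j=1}^m\bigl(c(P_j)+c(P'_j)\bigr).
\]

The next lemma sharpens the trivial bound $2R\le\OPT$ on the loss in
Lemma~\ref{lem:rotation}. For a partition $\cK$ of $V$, let $D(\cK)$ be the
total length of the edges of $E^*$ that have both ends in the same part.

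\begin{lemma}\label{lem:radius}
Every partition $\cK$ of $V$ satisfies
\[
2R+\frac{D(\cK)}{2}\le\OPT-\frac{\mu}{2}+2\sum_{K\in\cK}\diam(K).
\]
\end{lemma}

\begin{proof}
For $e\in E^*$, let $\omega_e\coloneqq1/2$ if $e$ is inner and
$\omega_e\coloneqq1$ otherwise. Then
\begin{equation}\label{eq:weight}
\omega(E^*\cap\delta(L_i))\geq2\qquad\text{for }1\le i<n .
\end{equation}
Indeed, if $i$ is thin, the cut contains two edges of $E^*$, and neither is
inner. Otherwise it contains at least four edges of $E^*$.

Let $F$ be the set of edges of $E^*$ that join different parts of $\cK$. Since
$\sum_{e\in E^*}\omega_ec(e)=\OPT-\mu/2$ and $\omega\geq 1/2$, we have
\[
\sum_{e\in F}\omega_ec(e)\le\OPT-\frac\mu2-\frac{D(\cK)}2 .
\]
Let $I$ be obtained from $[0,R)$ by removing the intervals
$[\min_{v\in K}h(v),\max_{v\in K}h(v))$ for $K\in\cK$. The measure of $I$ is at
least $R-\sum_K\diam(K)$. For $t\in I$, the set $\{v\colon h(v)\le t\}$ equals
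$L_i$ for some $1\le i<n$ and splits no part of $\cK$. So all edges of $E^*$ in
its cut belong to $F$. A fixed edge $\{u,v\}$ lies in this cut for a set of
values $t$ of measure at most $|h(u)-h(v)|\le c(u,v)$.
Integrating~\eqref{eq:weight} over $I$ therefore gives
\[
2\Bigl(R-\sum_{K\in\cK}\diam(K)\Bigr)\le\sum_{e\in F}\omega_ec(e),
\]
and the lemma follows.
\end{proof}

\subsection{A better cycle for the insertion}

Lemma~\ref{lem:radius} shows that we can afford an error of $D(\cK)/2$ in the
cycle passed to Lemma~\ref{lem:rotation}, provided that the parts of $\cK$ have
small total diameter. This is the error that the Christofides--Serdyukov
algorithm makes inside the parts. It remains to choose $\cK$ so that we can
travel between the parts almost optimally.

A metric space has \emph{doubling constant at most $N$} if, for every $\rho>0$,
each ball of radius $\rho$ can be covered by at most $N$ balls of radius
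$\rho/2$.

\begin{theorem}[Bartal, Gottlieb, and Krauthgamer~\cite{BGK16}]\label{thm:bgk}
For all fixed $N$ and $\eps>0$, there is a randomized polynomial-time algorithm
that, given a finite metric space with doubling constant at most $N$, returns a
TSP tour whose length is at most $1+\eps$ times the optimum with probability at
least $1/2$.
\end{theorem}

The following lemma, proved in Section~\ref{sec:clusters}, lets us use this
theorem in general metrics.

\begin{lemma}[Decomposition lemma]\label{lem:decomposition}
There is a constant $N$, depending only on $\eps$, such that one can compute in
polynomial time a list of at most $n$ partitions of $V$ with the following
properties.
\begin{enumerate}
\item\label{it:doubling} For each partition in the list, every set consisting of
one vertex from each part induces a metric space with doubling constant at most
$N$.
\item\label{it:small} For each Hamiltonian cycle $H$ on $V$, some partition
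$\cK$ in the list satisfies
\[
\sum_{K\in\cK}\diam(K)\le\eps\,c(H)
\qquad\text{and}\qquad
\sum_{K\in\cK}\diam(K)\,|H\cap\delta(K)|\le\eps\,c(H).
\]
\end{enumerate}
\end{lemma}

This leads to Algorithm~\ref{alg:rotate}. A cycle on one or two vertices is
understood as the obvious closed walk.

\begin{algorithm}[ht]
\caption{Clustering and insertion}\label{alg:rotate}
For each partition $\cK$ in the list of Lemma~\ref{lem:decomposition}:
\begin{enumerate}[label=\arabic*.,rightmargin=2em]
\item Choose a set $C$ of representatives, one from each part.
\item Compute a cycle on $C$ by Theorem~\ref{thm:bgk}.
\item For each $K\in\cK$, compute a cycle on $K$ by the Christofides--Serdyukov
algorithm.
\item Shortcut an Euler tour of the union of these cycles to a Hamiltonian cycle
$H$.
\item Apply Lemma~\ref{lem:rotation} to $H$.
\end{enumerate}
\Return{the shortest tour found.}
\end{algorithm}

\begin{theorem}\label{thm:first}
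Algorithm~\ref{alg:rotate} runs in polynomial time and returns a feasible tour.
With probability at least $1/2$, its length is at most
\[
(2+6\eps)\OPT-\frac\mu2 .
\]
\end{theorem}

\begin{proof}
The union of the cycles is connected, spans $V$, and has even degrees. So the
algorithm is well defined, and the claims on running time and feasibility follow
from the results it invokes.

Consider the partition $\cK$ that Lemma~\ref{lem:decomposition}\,\ref{it:small}
provides for $E^*$. Write $D\coloneqq D(\cK)$ and
\[
\Pi\coloneqq\sum_{K\in\cK}\diam(K)\,|E^*\cap\delta(K)|\le\eps\OPT .
\]
Replacing each vertex of $\Gamma r$ by its representative gives a closed walk
through $C$. Edges inside a part disappear, and an edge between parts $K$ and
$K'$ gets longer by at most $\diam(K)+\diam(K')$. Hence there is a cycle on $C$
of length at most $\OPT-D+\Pi$.

Shortcutting the optimal cycle to a part $K$ keeps its edges inside $K$ and
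introduces $|E^*\cap\delta(K)|/2$ shortcuts, each of length at most $\diam(K)$.
Hence there are cycles on the parts of total length at most $D+\Pi/2$.

With probability at least $1/2$, the cycle $H$ computed for $\cK$ thus satisfies
\[
c(H)\le(1+\eps)(\OPT-D+\Pi)+\frac32\Bigl(D+\frac\Pi2\Bigr)
\le(1+4\eps)\OPT+\frac D2 .
\]
By Lemma~\ref{lem:radius}, we have $2R+D/2\le(1+2\eps)\OPT-\mu/2$. So $c(H)+2R$
obeys the claimed bound.
\end{proof}

\subsection{Rebuilding the tour block by block}

Our second algorithm imitates the structure~\eqref{eq:lanes}. A \emph{split} of
a set $X$ is a pair of possibly empty sequences that together contain each
vertex of $X$ exactly once, and no other vertex. To measure the cost of
replacing a segment $P$ of a tour by a sequence $S$, we define
$c_P(S)\coloneqq c(aSb)$ if $P$ has first vertex $a$ and last vertex $b$. If
both $P$ and $S$ are empty, we let $c_P(S)\coloneqq0$.

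Moving charge from the way back to the way out can only help feasibility. This
explains the inequality in item~\ref{it:charge} of the next lemma, which we
prove in Section~\ref{sec:block}.

\begin{lemma}[Rerouting lemma]\label{lem:block}
Given a nonempty set $X\subseteq V$, one can compute in polynomial time a list
$\cL(X)$ of splits of $X$ into two safe sequences with the following property.
For every split $(P,P')$ of $X$, there is $(S,S')\in\cL(X)$ such that
\begin{enumerate}
\item\label{it:charge} $q(S)\geq q(P)$, and hence $q(S')\le q(P')$;
\item\label{it:empty} $S$ is empty if $P$ is empty, and $S'$ is empty if $P'$ is
empty;
\item\label{it:cost}
$c_P(S)+c_{P'}(S')\le(3+\eps)\bigl(c(P)+c(P')\bigr)$.
\end{enumerate}
\end{lemma}

Fix these lists for all sets $L_j\setminus L_i$ with $1\le i<j\le n$. A tour is
\emph{layered} if it has the form
\[
r\,S_1\cdots S_\ell\,S'_\ell\cdots S'_1 ,
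\]
where $(S_j,S'_j)\in\cL(L_{k_j}\setminus L_{k_{j-1}})$ for some indices
$1=k_0<k_1<\dots<k_\ell=n$. This notion does not depend on $\Gamma$. In
Section~\ref{sec:dp}, we show that one can optimize over layered tours.

\begin{lemma}\label{lem:dp}
If there is a feasible layered tour of length $\lambda$, then one can compute in
polynomial time, without knowing $\lambda$, a feasible tour of length at most
$\lambda+\eps R$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Rerouting blocks}\label{alg:blocks}
\begin{enumerate}[label=\arabic*.,rightmargin=2em]
\item For all $1\le i<j\le n$, compute $\cL(L_j\setminus L_i)$ by
Lemma~\ref{lem:block}.
\item Apply Lemma~\ref{lem:dp} to these lists.
\end{enumerate}
\Return{the resulting tour.}
\end{algorithm}

\begin{theorem}\label{thm:second}
Algorithm~\ref{alg:blocks} runs in polynomial time and returns a feasible tour
of length at most
\[
(1+2\eps)\OPT+2\mu .
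\]
\end{theorem}

\begin{proof}
For each block $X_j$, let $(S_j,S'_j)\in\cL(X_j)$ be the split that
Lemma~\ref{lem:block} provides for $(P_j,P'_j)$. Consider the layered tour
\[
\widehat\Gamma\coloneqq r\,S_1\cdots S_m\,S'_m\cdots S'_1 .
\]
We first check that it is feasible. Its prefix $(r)$ has charge $q_r\geq0$. By
item~\ref{it:charge} of Lemma~\ref{lem:block} and feasibility of $\Gamma$, the
prefixes that end with $S_j$ and with $S'_j$ have charges
\begin{align*}
q_r+\sum_{i\le j}q(S_i)&\geq q_r+\sum_{i\le j}q(P_i)\geq0
\qquad\text{and}\\
q(V)-\sum_{i<j}q(S'_i)&\geq q(V)-\sum_{i<j}q(P'_i)\geq0 ,
\end{align*}
respectively. All other prefixes have nonnegative charge because the sequences
$S_j$ and $S'_j$ are safe.

To bound the length, start from the closed walk $\Gamma r$. Replace each
nonempty $P_j$, with first vertex $a$ and last vertex $b$, by $aS_jb$, and treat
the sequences $P'_j$ in the same way. The edges that are not inner remain
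unchanged. By item~\ref{it:cost}, the new walk has length at most
$\OPT-\mu+(3+\eps)\mu$. By item~\ref{it:empty}, it can be shortcut to
$\widehat\Gamma r$. The theorem now follows from Lemma~\ref{lem:dp}, since
$\mu\le\OPT$ and $R\le\OPT$.
\end{proof}

\subsection{Balancing the two tours}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run both algorithms and return the shorter tour. By Theorems~\ref{thm:first}
and~\ref{thm:second}, this tour is feasible, and with probability at least $1/2$
its length is at most
\[
\frac45\Bigl((2+6\eps)\OPT-\frac\mu2\Bigr)
+\frac15\Bigl((1+2\eps)\OPT+2\mu\Bigr)
\le\Bigl(\frac95+6\eps\Bigr)\OPT .
\]
Replacing $\eps$ by $\eps/6$ completes the proof.
\end{proof}

\section{From dense balls to clusters}\label{sec:clusters}

We prove Lemma~\ref{lem:decomposition} in two steps. First, we cover all
obstructions to a small doubling constant by balls of small total radius.
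Second, we grow these balls into clusters, and show that at some time during the
growth their boundaries are crossed rarely. Let
\[
\Lambda\coloneqq5\cdot3^{\lceil2/\eps\rceil}
\qquad\text{and}\qquad
N\coloneqq\lceil8\Lambda/\eps\rceil ,
\]
and note that $\ln(\Lambda/5)\geq2/\eps$.

\subsection{Covering the dense balls}

Write $B(v,\rho)\coloneqq\{u\in V\colon c(u,v)\le\rho\}$. For each $v\in V$ and
each positive $\rho\in\{c(u,v)\colon u\in V\}$, greedily compute an
inclusion-wise maximal set $Z(v,\rho)\subseteq B(v,\rho)$ whose points have
pairwise distances greater than $\rho/4$. Call the pair $(v,\rho)$ \emph{dense}
if $|Z(v,\rho)|\geq N$.

\begin{lemma}\label{lem:cover}
One can compute in polynomial time weights $w\in\mathbb{Q}_{\geq0}^V$ such that
\begin{enumerate}
\item\label{it:cover} for each dense pair $(v,\rho)$, there is $z\in V$ with
$B(v,\rho)\subseteq B(z,5w_z)$;
\item\label{it:light} $w(V)\le4c(H)/N$ for every Hamiltonian cycle $H$ on $V$.
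\end{enumerate}
\end{lemma}

\begin{proof}
Scan the dense pairs in order of nonincreasing radius. Select $(v,\rho)$ if
$c(v,z)>2\rho+2\rho'$ for every previously selected pair $(z,\rho')$. Let
$(z_1,\rho_1),\dots,(z_s,\rho_s)$ be the selected pairs. Their centers are
distinct. Put $w_{z_i}\coloneqq\rho_i$, and let $w$ be zero elsewhere.

For every dense pair $(v,\rho)$, selected or not, there is an index $i$ with
$\rho\le\rho_i$ and $c(v,z_i)\le2\rho+2\rho_i\le4\rho_i$. This
proves~\ref{it:cover}.

For~\ref{it:light}, we may assume $s\geq1$. Let $Z_i\coloneqq Z(z_i,\rho_i)$ and
$Z\coloneqq\bigcup_iZ_i$. For $i\ne j$, the distance between $Z_i$ and $Z_j$
exceeds $\rho_i+\rho_j$. So the sets $Z_i$ are disjoint, and each point of $Z_i$
has distance more than $\rho_i/4$ from every other point of $Z$. Shortcut $H$ to
a cycle on $Z$, orient it, and sum the lengths of the edges leaving its
vertices. This gives $c(H)\geq\sum_i|Z_i|\rho_i/4\geq Nw(V)/4$.
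\end{proof}

\subsection{Growing the clusters}

We run the following process for times $t\in[0,\Lambda]$. It maintains a
partition of $V$, initially into singletons, and numbers $y_U$ for
$U\subseteq V$, initially zero. For each current part $K$, the number $y_K$
increases at rate $w(K)$. The \emph{load} of an edge $e$ is
$\sum_{U\colon e\in\delta(U)}y_U$. Whenever an edge $e$ between two different
parts has load $c(e)$, we merge these parts and call $e$ a \emph{merge edge}.
Simultaneous merges, including those at time zero, are performed one after the
other. Let $\cK_t$ be the partition after all merges at time $t$.

The load of an edge stops changing once its ends are in the same part. Hence no
load ever exceeds the length of its edge, and the inequality is strict for edges
between different parts of $\cK_t$. There are at most $n-1$ merges, and the
process can be simulated in polynomial time.

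\begin{lemma}\label{lem:growth}
Let $t\in[0,\Lambda]$ and $K\in\cK_t$. Then
\begin{enumerate}
\item\label{it:contains} $B(z,tw_z)\subseteq K$ for every $z\in K$;
\item\label{it:diam} $\diam(K)\le2t\,w(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in K$ and $u\notin K$, the load of $\{z,u\}$ has increased at rate at
least $w_z$ up to time $t$, and it is still smaller than $c(z,u)$. This
proves~\ref{it:contains}.

At every earlier time, the parts contained in $K$ form a partition of $K$. So
$\sum_{U\subseteq K}y_U=t\,w(K)$ at time $t$. The merge edges inside $K$ form a
spanning tree of $K$, in which every $U\subseteq K$ with $y_U>0$ induces a
subtree. A path in this tree therefore has at most two edges in $\delta(U)$. The
length of each of its edges equals its load, to which only subsets of $K$
contribute. Thus the path has length at most $2\sum_{U\subseteq K}y_U$, which
proves~\ref{it:diam}.
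\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
The list consists of the at most $n$ different partitions $\cK_t$ with
$t\in[5,\Lambda]$.

For~\ref{it:doubling}, let $C$ contain one vertex from each part of such a
partition. Vertices at distance zero are merged at time zero, so distinct
vertices of $C$ have positive distance. Let $v\in C$ and $\bar\rho>0$, and let
$\rho$ be the largest distance from $v$ to a vertex of $B(v,\bar\rho)$. Then
$B(v,\bar\rho)=B(v,\rho)$.

If $\rho=0$, this ball lies in a single part. The same holds if $(v,\rho)$ is
dense, by Lemmas~\ref{lem:cover}\,\ref{it:cover}
and~\ref{lem:growth}\,\ref{it:contains}. In both cases, $v$ is its only vertex
in $C$. Otherwise, by maximality of $Z(v,\rho)$, the ball is covered by fewer
than $N$ balls of radius $\rho/4$. Each of these that meets $C$ is contained in
a ball of radius $\rho/2\le\bar\rho/2$ centered in $C$. Hence $C$ has doubling
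constant at most $N$.

For~\ref{it:small}, let $H$ be a Hamiltonian cycle. By
Lemmas~\ref{lem:growth}\,\ref{it:diam} and~\ref{lem:cover}\,\ref{it:light},
every $t\le\Lambda$ satisfies
\[
\sum_{K\in\cK_t}\diam(K)\le2\Lambda\,w(V)\le\frac{8\Lambda}{N}\,c(H)
\le\eps\,c(H).
\]
Define $f(t)\coloneqq\sum_{K\in\cK_t}w(K)\,|H\cap\delta(K)|$. This is the rate
at which the total load of the edges of $H$ increases, so
$\int_0^\Lambda f(t)\,dt\le c(H)$. Consequently, some $t\in[5,\Lambda]$
satisfies $tf(t)\le\eps\,c(H)/2$, since otherwise
\[
\int_5^\Lambda f(t)\,dt>\frac{\eps\,c(H)}{2}\,\ln\frac{\Lambda}{5}\geq c(H).
\]
For this $t$, Lemma~\ref{lem:growth}\,\ref{it:diam} yields
\[
\sum_{K\in\cK_t}\diam(K)\,|H\cap\delta(K)|\le2tf(t)\le\eps\,c(H).\qedhere
\]
\end{proof}

\section{Rerouting a block}\label{sec:block}

The proof of Lemma~\ref{lem:block} compares the unknown split $(P,P')$ with a
minimum spanning tree of the block. If few tree edges run between $P$ and $P'$,
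we can enumerate them and recover the two vertex sets. Otherwise $P$ and $P'$
come close to each other. In that case we traverse the whole block twice,
serving the positive charges in the first pass and the others in the second.
Each pass consists of the tree and a parity correction, as in Hoogeveen's path
version of the Christofides--Serdyukov algorithm~\cite{Hoo91}. The factor $3$
arises because one copy of $P$ and $P'$ pays for both parity corrections
together.

For an edge set $F$, let $\odd(F)$ be the set of its odd-degree vertices. We
call $F$ a \emph{$U$-join} if $\odd(F)=U$. A connected graph contains a $U$-join
for every vertex set $U$ of even size, and a shortest one can be computed in
polynomial time~\cite{EJ73}. The symbol $\sd$ denotes symmetric difference.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $k\coloneqq\lceil4/\eps\rceil$, and let $T$ be a minimum spanning tree of
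the complete graph on $X$. The list $\cL(X)$ contains splits of two kinds.

\smallskip\noindent\emph{Splits along few tree edges.}
Enumerate all sets $Y\subseteq X$ with $|T\cap\delta(Y)|\le k$, including
$\emptyset$ and $X$. There are $O(n^k)$ of them, because $T\cap\delta(Y)$
determines $Y$ up to complementation in $X$. For each $a\in Y$, apply
Lemma~\ref{lem:tree} to $a$ and a minimum spanning tree on $Y$. This gives a
collection of safe orderings of $Y$; for $Y=\emptyset$, take just the empty
sequence. Do the same for $X\setminus Y$. Add all pairs $(S,S')$ in which $S$ is
from the first collection and $S'$ is from the second.

\smallskip\noindent\emph{Splits by sign.}
For $a,b\in X$, possibly equal, let $J_{ab}$ be a shortest
$(\odd(T)\sd\{a\}\sd\{b\})$-join in the complete graph on $X$. The multigraph
$T+J_{ab}$ has an Euler walk $W_{ab}$ from $a$ to $b$, and this walk visits all
of $X$. For all $a,b,a',b'\in X$, add the following split $(S,S')$. The sequence
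$S$ lists the vertices with $q_v>0$ in order of first appearance on $W_{ab}$.
The sequence $S'$ lists the vertices with $q_v\le0$ in order of first appearance
on $W_{a'b'}$. Both are safe, since their prefix sums are monotone.

\smallskip
The list is computable in polynomial time. Now let $(P,P')$ be any split of $X$.
Let $Y$ be the vertex set of $P$, and put $\lambda\coloneqq c(P)+c(P')$.

Suppose first that $|T\cap\delta(Y)|\le k$. Take the split of the first kind
that belongs to $Y$ and to the first vertices of $P$ and $P'$, where these
exist. Items~\ref{it:charge} and~\ref{it:empty} hold because the vertex sets are
unchanged. If $P$ is nonempty and runs from $a$ to $b$, then a minimum spanning
tree on $Y$ has length at most $c(P)$, and therefore
\[
c_P(S)=c(aSb)\le c(aSa)+c(a,b)\le3c(P).
\]
The same argument applies to $P'$, which proves~\ref{it:cost}.

Suppose now that $|T\cap\delta(Y)|\geq k+1$. Then both $P$ and $P'$ are
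nonempty, so~\ref{it:empty} is vacuous. Let $P$ run from $a$ to $b$, and let
$P'$ run from $a'$ to $b'$. Take the split by sign that belongs to $a,b,a',b'$.
It satisfies~\ref{it:charge}, because no subset of $X$ has larger charge than
$S$.

Let $g$ be a shortest edge in $T\cap\delta(Y)$, and let $F$ be the set of edges
of the two paths $P$ and $P'$. As $F\cup\{g\}$ is a spanning tree on $X$, we
have
\[
(k+1)\,c(g)\le c(T)\le\lambda+c(g),
\]
and so $c(g)\le\lambda/k$. The tree $F\cup\{g\}$ contains an
$(\odd(T)\sd\{a\}\sd\{b\})$-join $J$. Since
$\odd(F)=\{a\}\sd\{b\}\sd\{a'\}\sd\{b'\}$, the set $J\sd F$ is an
$(\odd(T)\sd\{a'\}\sd\{b'\})$-join. Each edge of $F$ lies in exactly one of $J$
and $J\sd F$. Hence
\[
c(J_{ab})+c(J_{a'b'})\le c(J)+c(J\sd F)\le\lambda+2c(g).
\]
Shortcutting the two Euler walks, we conclude that
\[
c_P(S)+c_{P'}(S')\le2c(T)+c(J_{ab})+c(J_{a'b'})
\le3\lambda+4c(g)\le(3+\eps)\lambda .\qedhere
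\]
\end{proof}

\section{Proof of Lemma~\ref{lem:dp}}\label{sec:dp}

We build a layered tour from both ends. Charges cannot be rounded, as
feasibility has to be exact. We round lengths instead, and keep the largest
possible charge on the way out for each rounded length.

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Let $\theta\coloneqq\eps R/n$ and
$\tilde c(u,v)\coloneqq\lfloor c(u,v)/\theta\rfloor$. All distances are at most
$2R$, so any at most $n$ edges have total $\tilde c$-length at most $2n^2/\eps$.

We define \emph{partial tours} recursively. The only partial tour at index $1$
is the pair consisting of $(r)$ and the empty sequence. If $(A,A')$ is a partial
tour at index $i$, and $(S,S')\in\cL(L_j\setminus L_i)$ for some $j>i$, then the
\emph{extension} $(AS,S'A')$ is a partial tour at index $j$. A partial tour at
index $i$ is thus a split of $L_i$. The layered tours are exactly the sequences
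$AA'$ for the partial tours $(A,A')$ at index $n$.

Call $(A,A')$ \emph{admissible} if every prefix of $A$ has charge at least $0$
and every suffix of $A'$ has charge at most $q(V)$. At index $n$, this is
equivalent to feasibility of $AA'$. If an extension of a partial tour is
admissible, then so is the partial tour itself.

The \emph{signature} of a partial tour $(A,A')$ consists of its index, the last
vertex of $A$, the first vertex of $A'r$, and the integer
$\tilde c(A)+\tilde c(A'r)$. There are $O(n^5/\eps)$ signatures. For
$j=1,\dots,n$, the algorithm stores at most one admissible partial tour for each
signature with index $j$. For $j=1$, it stores the initial pair, which is
admissible by~\eqref{eq:charges}. For $j>1$, it forms all admissible extensions
of stored partial tours to index $j$. For each signature, it keeps one of them
whose first sequence has maximum charge. This takes polynomial time.

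We claim that for every admissible partial tour $(A,A')$, there is a stored
partial tour $(M,M')$ with the same signature and $q(M)\geq q(A)$. This holds at
index $1$. For the inductive step, consider an admissible extension $(AS,S'A')$
of a partial tour $(A,A')$ at index $i$, and let $(M,M')$ be the stored partial
tour given by the claim for $(A,A')$. Then
\[
q(M)\geq q(A)\qquad\text{and}\qquad
q(M')=q(L_i)-q(M)\le q(L_i)-q(A)=q(A').
\]
So $(MS,S'M')$ is admissible as well. It has the same signature as $(AS,S'A')$,
and $q(MS)\geq q(AS)$. The algorithm considers this extension, which proves the
claim.

Among the stored partial tours $(M,M')$ at index $n$, we return a tour $MM'$ of
minimum $\tilde c$-length. It is feasible. The signature of a partial tour at
index $n$ determines the $\tilde c$-length of the corresponding tour. By the
claim, the returned tour therefore has $\tilde c$-length at most
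$\lambda/\theta$. Since it has $n$ edges, its length is at most
$\lambda+n\theta=\lambda+\eps R$.
\end{proof}

\end{document}
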